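# A short proof that C(K_𝒜) is weakly Lindelöf exactly when K_𝒜 is monolithic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_{\mathcal A}$ be the compact space of an almost disjoint family $\mathcal A$ of countable sets. Ferrer, Koszmider and Kubiś proved that $K_{\mathcal A}$ is monolithic if and only if $C(K_{\mathcal A})$ is weakly Lindelöf, if and only if $C(K_{\mathcal A})$ has the controlled separable complementation property. We give a short, self-contained proof for families of any cardinality. The Lindelöf property is proved by a nested-ball argument, and its failure by an explicit open cover.

## 1. The theorem and its history

Let $\mathcal A$ be a family of countably infinite sets with finite pairwise intersections. Put $X=\bigcup\mathcal A$ and
$$K_{\mathcal A}=X\cup\{l_A:A\in\mathcal A\}\cup\{\infty\},\qquad \hat A=A\cup\{l_A\}.$$
Points of $X$ are isolated. The basic neighbourhoods of $l_A$ are the sets $\hat A\setminus F$ with $F\subseteq X$ finite. Those of $\infty$ are the complements of finite unions of sets $\hat A$. The space $K_{\mathcal A}$ is compact Hausdorff.

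The family $\mathcal A$ is *locally small* if each countable set has infinite intersection with only countably many members of $\mathcal A$. A compact space is *monolithic* if its separable subspaces are second countable. A Banach space $E$ has the *controlled separable complementation property* (controlled SCP) if, for all separable subspaces $F\subseteq E$ and $G\subseteq E^*$, there is a bounded projection $P$ on $E$ with separable range such that $F\subseteq\operatorname{im}P$ and $G\subseteq\operatorname{im}P^*$. Omitting $G$ gives the *SCP*.

**Theorem** ([2, Theorem 1.4]). *The following are equivalent.*

1. *$\mathcal A$ is locally small.*
2. *$K_{\mathcal A}$ is monolithic.*
3. *$C(K_{\mathcal A})$ has the controlled SCP.*
4. *$C(K_{\mathcal A})$ is Lindelöf in the weak topology.*
5. *The unit ball of $C(K_{\mathcal A})^*$ is monolithic in the weak\* topology.*

### Previous proofs

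The difficult part is the equivalence of (4) with the other conditions.

In [2], the implication (1)⇒(4) is proved by forcing. One collapses $|\mathcal A|$ to $\omega_1$ and applies a theorem of Koszmider and Zieliński [3, Theorem 2.5], which rests on work of Pol [6]. The converse is quoted from [3, Lemma 2.2], which rests on [6, Theorem 2].

The equivalence (2)⇔(4) also follows from an earlier and more general theorem of Sokolov, improving on Pol's results: *if $K$ is compact and its $\omega_1$-th derived set is empty, then $C(K)$ is Lindelöf in the pointwise topology if and only if $K$ is monolithic.* This is [7, Theorem 2.3], as quoted in [1].

The classical method for proving such spaces Lindelöf goes back to Pol. It passes from the weak topology to the pointwise topology, and from there to the countable power of $C(K,\{0,1\})$. It then uses the $G_\delta$-modification of the topology and Noble's theorem [5] that countable products of Lindelöf $P$-spaces are Lindelöf.

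### What is new

The contribution is the proof of (1)⇔(4).

- **(1)⇒(4)** is proved inside the Banach space, from a tube lemma and completeness of the norm (Section 2). There is no forcing, transfinite induction, or reduction to a product space.
- **(4)⇒(1)** is proved by writing down an open cover with no countable subcover (Section 3).

The only substantial outside results used are the Riesz representation, Stone–Weierstrass and Banach–Alaoglu theorems. The remaining implications were already elementary in [2]. Section 4 proves them by essentially the same arguments.

Two supplements are not needed for the Theorem. Section 5 shows that the same two arguments give all of Sokolov's theorem, so their brevity does not depend on the special form of $K_{\mathcal A}$. Section 6 gives a short proof of [2, Theorem 1.8], that "controlled" cannot be dropped from (3).

The use of the $G_\delta$-topology is Pol's idea. The nested-ball argument adapts the usual proof of Noble's theorem. Section 3 was suggested by Michael's use of the irrationals as a factor in a product [4]. I did not have the full texts of [3], [6] and [7] at hand. The account of the classical method is from memory, and I claim no priority for the individual devices.

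### Three elementary facts

Write $1_U$ for the indicator of $U$, and $1_x$ for $1_{\{x\}}$.

**(a)** *Compact subsets of $K_{\mathcal A}\setminus\{\infty\}$ are countable.* Each is covered by finitely many sets $\hat A$.

**(b)** *The functions $1$, $1_x$ $(x\in X)$ and $1_{\hat A}$ $(A\in\mathcal A)$ span a norm-dense subspace of $C(K_{\mathcal A})$.* By almost disjointness their span is an algebra, and it separates points.

**(c)** *Every functional on $C(K_{\mathcal A})$ is a measure carried by a countable set.* The space is the union of three discrete Borel subspaces, namely $X$, $\{l_A:A\in\mathcal A\}$ and $\{\infty\}$. Compact subsets of these are finite, so the claim follows from inner regularity.

## 2. Locally small implies weakly Lindelöf

Let $K$ be any compact space on which every Radon measure is carried by a countable set. Let $B$ be the closed unit ball of $C(K)$.

A set $W\subseteq C(K)$ is *determined by* $S\subseteq K$ if $f\in W$ and $g|_S=f|_S$ imply $g\in W$. A *cylinder* is a set determined by some countable $S$. Translates, nonzero multiples and countable unions of cylinders are cylinders. By the assumption on $K$, basic weakly open sets are cylinders.

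Call $Y\subseteq C(K)$ *$\delta$-Lindelöf* if every cover of $Y$ by cylinders has a countable subcover. Singletons have this property, and translations, scalar multiples and countable unions preserve it. If $Y$ is $\delta$-Lindelöf, then so are the following sets.

- **(i)** $Y\cap rB$, for $r>0$. Indeed, a cover of this set becomes a cover of $Y$ when we add the cylinders $\{f:|f(p)|>r\}$, $p\in K$, and these miss $rB$.
- **(ii)** $Y\cup Y'$, provided every cylinder containing $Y$ contains all but countably many points of $Y'$. Indeed, the union of a countable subcover of $Y$ is such a cylinder.

Given a family $\mathcal U$ of cylinders, call a set *small* if countably many members of $\mathcal U$ cover it.

**Lemma 1 (tube lemma).** *Let $Y,Z\subseteq C(K)$. If $Y$ is $\delta$-Lindelöf and $y+Z$ is small for every $y\in Y$, then $Y+Z$ is small.*

*Proof.* For $y\in Y$, let $W_y\supseteq y+Z$ be a union of countably many members of $\mathcal U$. Any set determining $W_y$ also determines
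$$N_y=\{f:f+Z\subseteq W_y\}.$$
So $N_y$ is a cylinder containing $y$. Countably many of the $N_y$ cover $Y$, and the corresponding $W_y$ cover $Y+Z$. ∎

**Lemma 2.** *If $Y$ is $\delta$-Lindelöf, then so is its rational linear span $D$. If moreover $D$ is norm dense, then $C(K)$ is weakly Lindelöf.*

*Proof.* By Lemma 1, the sum of two $\delta$-Lindelöf sets is $\delta$-Lindelöf. Hence so is $D$, the union of the countably many sets $q_1Y+\dots+q_nY$ with $q_i\in\mathbb Q$.

Now let $D$ be dense, and let $\mathcal U$ be a cover of $C(K)$ by basic weakly open sets. Suppose that $C(K)$ is not small. Then some ball $f+rB$ is not small. Since $D\cap rB$ is dense in $rB$,
$$f+rB\subseteq (D\cap rB)+\bigl(f+\tfrac r2B\bigr).$$
By (i) and Lemma 1, there is $d\in D\cap rB$ such that $f+d+\frac r2B$ is not small.

Repeating this step gives balls $f_n+2^{-n}rB$, none of them small, with $\|f_{n+1}-f_n\|\le 2^{-n}r$. Their centres converge in norm to a point of some $U\in\mathcal U$. As $U$ is norm open, it contains one of these balls. That ball is then small, a contradiction. ∎

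**Proof of (1)⇒(4).** By (c), the lemmas apply to $K=K_{\mathcal A}$.

A cylinder that contains $0$ and is determined by a countable set $S$ contains $1_x$ for all $x\in X\setminus S$. By (ii), the set $\{0\}\cup\{1_x:x\in X\}$ is $\delta$-Lindelöf. By Lemma 2, so is its rational span $D_0$.

Next let $W\supseteq D_0$ be determined by a countable set $S$. By (1), for all but countably many $A\in\mathcal A$ the set $\hat A\cap S$ is a finite subset of $X$. For these $A$, the function $1_{\hat A}$ agrees on $S$ with $1_{\hat A\cap S}\in D_0$, so it belongs to $W$. By (ii), the set
$$D_0\cup\{1_{\hat A}:A\in\mathcal A\}\cup\{1\}$$
is $\delta$-Lindelöf. Its rational span is dense by (b), so Lemma 2 gives (4). ∎

## 3. Weakly Lindelöf implies locally small

**Proof of (4)⇒(1).** Suppose that $s_1,s_2,\dots$ are distinct points of $X$ and that uncountably many $A\in\mathcal A$ contain infinitely many of them. Consider the weakly open sets
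$$V_p=\{f:f(p)\ne0\}\qquad(p\in K_{\mathcal A}\setminus X),$$
$$W_{m,k}=\{f: f(s_k)<2^{-m}\ \text{ and }\ f(s_i)<1\text{ for }m<i\le k\}\qquad(0\le m<k).$$

These sets cover $C(K_{\mathcal A})$. Indeed, suppose that $f$ lies in no $V_p$. For each $\varepsilon>0$, the set $\{|f|\ge\varepsilon\}$ is then a compact subset of $X$, hence finite. So $f(s_k)\to0$, and choosing first $m$ and then $k$ large gives $f\in W_{m,k}$.

For each of the uncountably many $A$ above, put
$$n_A(k)=|A\cap\{s_1,\dots,s_k\}|,\qquad f_A=1_{\hat A}+\sum_{k\ge1}2^{-n_A(k)}1_{s_k}.$$
The terms of the series have disjoint supports and $n_A(k)\to\infty$. So the series converges uniformly, and $f_A$ is continuous.

If $f_A(s_i)<1$ for $m<i\le k$, then none of these $s_i$ lies in $A$. Hence $n_A(k)\le m$ and $f_A(s_k)\ge2^{-m}$. Thus $f_A$ lies in no $W_{m,k}$, and the only member of the cover containing $f_A$ is $V_{l_A}$. So there is no countable subcover. ∎

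## 4. The remaining implications

Write $K=K_{\mathcal A}$.

**(1)⇔(2).** For countable $S\subseteq K$, put $L_S=\{l_A:A\cap S\text{ is infinite}\}$. This is a discrete subspace, and
$$L_S\subseteq\overline S\subseteq S\cup L_S\cup\{\infty\}.$$
If $\overline S$ is second countable, then $L_S$ is countable. If $L_S$ is countable, then $\overline S$ is countable and compact, hence second countable.

**(1)⇒(3).** Take countable dense subsets $F_0\subseteq F$ and $G_0\subseteq G$. By (a), applied to the sets $\{|f-f(\infty)|\ge1/n\}$, each $f\in C(K)$ equals $f(\infty)$ off a countable set. Using (c) as well, choose a countable $S\ni\infty$ such that every $f\in F_0$ equals $f(\infty)$ off $S$ and every $\mu\in G_0$ is carried by $S$. By the preceding paragraph we may take $S$ closed.

Let $A_0,A_1,\dots$ list the $A\in\mathcal A$ with $l_A\in S$. By (1), we can list as $C_0,C_1,\dots$ the other members of $\mathcal A$ that have infinite intersection with $\bigcup_nA_n$. Pad finite lists with empty sets. As in [2, Lemma 3.4], put
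$$V=S\cup\bigcup_n\bigl(A_n\setminus(C_0\cup\dots\cup C_n)\bigr).$$

If $l_A\in S$, then $A\setminus V$ is finite.

If $l_A\notin S$, then $A\cap V$ is finite. Indeed, $A\cap S$ is finite because $S$ is closed. Moreover, either $A\cap\bigcup_nA_n$ is finite, or $A=C_j$ for some $j$. In the second case $A$ meets only terms of the union with $n<j$, each in a finite set.

So $V\setminus\{\infty\}$ is clopen in $K\setminus\{\infty\}$. Let $\rho:K\to V$ fix $V$ pointwise and send all other points to $\infty$. This map is continuous off $\infty$. It is continuous at $\infty$ because it maps each neighbourhood of $\infty$ into itself.

Thus $Pf=f\circ\rho$ is a norm-one projection. Its range is isometric to $C(V)$, which is separable because $V$ is countable and compact. Since $S\subseteq V$, the operator $P$ fixes $F_0$ and $P^*$ fixes $G_0$. By continuity they fix $F$ and $G$.

**(3)⇒(5).** Given a countable subset $H$ of the dual ball, choose a projection $P$ with separable range and $H\subseteq\operatorname{im}P^*$. The set $\{\mu:\|\mu\|\le1,\ \mu\circ P=\mu\}$ is weak\* compact and contains $H$. A countable dense subset of $\operatorname{im}P$ separates its points, so it is metrizable.

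**(5)⇒(2).** The point masses form a copy of $K$ in the dual ball.

This completes the proof of the Theorem. ∎

## 5. Supplement: Sokolov's theorem

Write $K^{(\alpha)}$ for the $\alpha$-th derived set of $K$.

**Proposition 3** (Sokolov). *Let $K$ be compact Hausdorff with $K^{(\omega_1)}=\emptyset$. If $K$ is monolithic, then $C(K)$ is weakly Lindelöf. Otherwise $C(K)$ is not Lindelöf even in the pointwise topology.*

*Proof.* By compactness, $K^{(\gamma)}=\emptyset$ for some countable $\gamma$. So $K$ is the union of countably many discrete Borel sets $I_\alpha=K^{(\alpha)}\setminus K^{(\alpha+1)}$. It follows that (c) holds for $K$, and that $K$ is monolithic exactly when its countable subsets have countable closures. Compact scattered spaces are zero-dimensional, so each $x\in I_\alpha$ has a clopen neighbourhood $U_x$ with $U_x\cap K^{(\alpha)}=\{x\}$.

*Suppose that $K$ is monolithic.* Let $D_\alpha$ consist of the continuous functions with finite rational range that vanish on $K^{(\alpha)}$. We show by induction on $\alpha\le\gamma$ that $D_\alpha$ is $\delta$-Lindelöf. We have $D_0=\{0\}$. At limit stages, compactness gives $D_\alpha=\bigcup_{\beta<\alpha}D_\beta$.

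For the successor step, let $W\supseteq D_\alpha$ be determined by a countable set $S$, which we may take closed. Each $x\in I_\alpha\setminus S$ has a clopen neighbourhood $O$ missing $S$. Then $1_{U_x}$ agrees on $S$ with $1_{U_x\setminus O}\in D_\alpha$, so $1_{U_x}\in W$. By (ii) and Lemma 2, the rational span of $D_\alpha\cup\{1_{U_x}:x\in I_\alpha\}$ is $\delta$-Lindelöf.

This span is $D_{\alpha+1}$. Indeed, for $f\in D_{\alpha+1}$ the set $\{f\ne0\}\cap K^{(\alpha)}$ is compact and discrete, hence finite, and $f-\sum_{x\in I_\alpha}f(x)1_{U_x}\in D_\alpha$. This completes the induction. Since $D_\gamma$ is dense, Lemma 2 applies.

*Suppose that $S=\{s_1,s_2,\dots\}$ has uncountable closure $L$.* Let $\alpha$ be least with $L\cap I_\alpha$ uncountable. Then $\alpha\ge1$, and $L\setminus K^{(\alpha)}$ is countable. Cover this countable set by clopen sets $T_1\subseteq T_2\subseteq\cdots$ that miss $K^{(\alpha)}$. Choose distinct isolated points $b_1,b_2,\dots$ of $K$ and a cluster point $b$ of this sequence.

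Consider the pointwise open sets $V_p=\{f:f(p)\ne0\}$, for $p\in K^{(\alpha)}\cup\{b\}$, and
$$W_{m,k}=\{f:f(b_k)<2^{-m}\ \text{ and }\ f(s_i)<1\text{ whenever }i\le k,\ s_i\notin T_m\}\qquad(m,k\ge1).$$
If $f$ lies in no $V_p$, then the compact set $L\cap\{f\ge1\}$ lies in some $T_m$. Also $f(b_k)<2^{-m}$ for some $k$, because $f(b)=0$. So these sets cover $C(K)$.

For each of the uncountably many $x\in(L\cap I_\alpha)\setminus(S\cup\{b\})$, shrink $U_x$ so that it misses $b$. Since $U_x\cap S\subseteq L\setminus K^{(\alpha)}$, we can define
$$n_x(k)=\min\{m:U_x\cap\{s_1,\dots,s_k\}\subseteq T_m\}.$$
Each $U_x\setminus T_m$ is a neighbourhood of $x$ and so meets $S$. Hence $n_x(k)\to\infty$, and
$$f_x=1_{U_x}+\sum_k2^{-n_x(k)}1_{b_k}$$
is continuous. If $f_x$ satisfies the second condition defining $W_{m,k}$, then $n_x(k)\le m$, so it violates the first. Thus $V_x$ is the only member of the cover containing $f_x$, and there is no countable subcover. ∎

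## 6. Supplement: "controlled" cannot be dropped

**Proposition 4** ([2, Theorem 1.8]). *There is a family $\mathcal A$ that is not locally small but for which $C(K_{\mathcal A})$ has the SCP.*

As in [2], the projections subtract a later copy of each coordinate. A standard coherent sequence (cf. [8]) replaces the double recursion used there. We write $=^*$ for equality with finitely many exceptions.

*Proof.* There are finite-to-one maps $e_\alpha:\alpha\to\omega$, for $\alpha<\omega_1$, with $e_\beta|_\alpha=^*e_\alpha$ whenever $\alpha<\beta$. To construct them, extend arbitrarily at successor stages. At a limit $\beta$, take $0=\alpha_0<\alpha_1<\cdots$ with supremum $\beta$, and put $e_\beta=\max(k,e_{\alpha_{k+1}})$ on $[\alpha_k,\alpha_{k+1})$. This map is finite-to-one. It is coherent with the earlier ones because taking the maximum changes only finitely many values on each interval.

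Put
$$G_\alpha=\{(n,\xi)\in\omega\times\alpha:e_\alpha(\xi)\le n\}.$$
For each $n$, the row $\{\xi:(n,\xi)\in G_\alpha\}$ is finite. Also $G_\alpha\cap(\omega\times\delta)=^*G_\delta$ for $\delta<\alpha$.

Take pairwise almost disjoint infinite sets $M_\alpha\subseteq\omega$, for $0<\alpha<\omega_1$, and let $\mathcal A$ consist of the sets
$$A_\alpha=\{(n,\xi)\in G_\alpha:n\in M_\alpha\}.$$
These are almost disjoint because rows are finite. Moreover,
$$\{n:(n,\delta)\in A_\alpha\}=^*M_\alpha\qquad(\delta<\alpha).\tag{$*$}$$
The case $\delta=0$ shows that $\mathcal A$ is not locally small.

Let $E=\{f\in C(K_{\mathcal A}):f(\infty)=0\}$. Embed $E$ isometrically in $\ell_\infty(\omega\times\omega_1)$ by restricting to $X$ and extending by zero. By (b), $E$ is the closed span of the $1_x$ and the $1_{A_\alpha}$.

For $\delta<\omega_1$, put $X_\delta=X\cap(\omega\times\delta)$. Let $E_\delta$ be the closed span of the $1_x$ with $x\in X_\delta$ and the $1_{A_\alpha}$ with $\alpha\le\delta$. Each $E_\delta$ is separable, and every separable subspace of $E$ lies in one of them. Since $C(K_{\mathcal A})=\mathbb R1\oplus E$, it suffices to project $E$ onto $E_\delta$.

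Define $Qf=0$ off $X_\delta$, and
$$Qf(n,\xi)=f(n,\xi)-1_{G_\delta}(n,\xi)\,f(n,\delta)\qquad\text{for }(n,\xi)\in X_\delta.$$
Then $\|Q\|\le2$ and $Q$ fixes $E_\delta$. Each $Q1_x$ has finite support, because rows are finite. For $f=1_{A_\alpha}$ with $\alpha>\delta$, coherence and $(*)$ show that both terms in the formula agree, with finitely many exceptions, with the indicator of $\{(n,\xi)\in G_\delta\cap X_\delta:n\in M_\alpha\}$. So $Qf$ again has finite support.

Thus $Q$ maps every generator of $E$ into $E_\delta$, and it is the required projection. ∎

## References

1. L. Candido and P. Koszmider, *On complemented copies of $c_0(\omega_1)$ in $C(K^n)$ spaces*, arXiv:1501.01785.
2. J. Ferrer, P. Koszmider and W. Kubiś, *Almost disjoint families of countable sets and separable complementation properties*, J. Math. Anal. Appl. 401 (2013), 939–949. Numbering follows arXiv:1209.0199.
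3. P. Koszmider and P. Zieliński, *Complementation and decompositions in some weakly Lindelöf Banach spaces*, J. Math. Anal. Appl. 376 (2011), 329–341.
4. E. Michael, *The product of a normal space and a metric space need not be normal*, Bull. Amer. Math. Soc. 69 (1963), 375–376.
5. N. Noble, *Products with closed projections. II*, Trans. Amer. Math. Soc. 160 (1971), 169–183.
6. R. Pol, *A function space $C(X)$ which is weakly Lindelöf but not weakly compactly generated*, Studia Math. 64 (1979), 279–285.
7. G. A. Sokolov, *Lindelöf property and the iterated continuous function spaces*, Fund. Math. 143 (1993), 87–95.
8. S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987), 261–294.
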